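\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Af}{\mathbb{A}_{5}}

\begin{document}

\title{Genus $2$ curves on Fano surfaces and traces of involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roulleau attached a genus $2$ curve $D_g$ to each involution $g$ of type II of
the Fano surface of a cubic threefold, and described the resulting
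configurations for seven groups. We give a short proof of his theorem, with no
machine computation and no period matrix. When divisor classes are viewed as
Hermitian endomorphisms of the Albanese variety, the class of $D_g$ is $g$
itself, so that $D_g\cdot D_h=1-\tr(gh)$. The fibrations and the lattices,
including the N\'eron-Severi group for the Klein cubic, are deduced from this
identity.
\end{abstract}
\maketitle

\section{Introduction.}

Let $F=\{f=0\}\subset\PP(V)=\PP^4$ be a smooth complex cubic threefold and let
$S$ be its Fano surface. A point $s$ of $S$ represents a line $L_s\subset F$.
The lines that meet $L_s$ form an incidence divisor, whose class we denote by
$C$. N\'eron-Severi groups are taken modulo torsion.

The groups $\Aut(S)$ and $\Aut(F)$ coincide \cite{RKlein}. An involution has
type I if it comes from a reflection of $V$. Otherwise it has type II, and we
represent it by its lift to $V$ with eigenvalues $1,1,1,-1,-1$.

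The Albanese variety $A$ of $S$ is principally polarized and has tangent space
$V$. Its Hermitian endomorphisms form the group $\NS(A)$, which embeds in
$\NS(S)$. An involution of type II acts on $A$ by a unitary operator of order
$2$. Such an operator is Hermitian, so the involution is also a divisor class
on $S$. Our starting point is that this class is a curve:

\begin{thm}\label{thm:class}
Each involution $g$ of type II determines a curve $D_g\subset S$ of genus $2$,
either smooth or the union of two elliptic curves. The class of $D_g$ is $g$.
For any two involutions $g,h$ of type II,
\[
D_g\cdot D_h=1-\tr(gh).
\]
\end{thm}

Let $\Gamma=PSL_2(\mathbb F_{11})\subset SL(V)$ be the automorphism group
\cite{Adler} of the Klein cubic
\[
f_0=x_1x_5^2+x_5x_3^2+x_3x_4^2+x_4x_2^2+x_2x_1^2=0 .
\]
By Dickson's list \cite[Ch.~XII]{Dickson}, the non-trivial subgroups $G$ of
$\Gamma$ generated by involutions are, up to isomorphism, $\Z/2\Z$, the
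dihedral groups $\DD_n$ of order $2n$ for $n=2,3,5,6$, the alternating group
$\Af$, and $\Gamma$. We fix such a subgroup $G$, and say that $F$ and $S$ have
\emph{type $G$} if $f$ is $G$-invariant. The cubics of type $G$ form an
irreducible family, which contains the Klein cubic. \emph{Generic} means outside
a countable union of proper subvarieties of this family.

We obtain the main theorem of \cite{R} (Theorem 3 there), in the following form.

\begin{thm}[Roulleau]\label{thm:main}
Let $S$ be a Fano surface of type $G$.

\noindent A) The group $G$ embeds in $\Aut(S)$, and all its involutions have
type II.

\noindent B) If $S$ is generic, the curves $D_g$ attached to the involutions of
$G$ are smooth, and they are the only genus $2$ curves on $S$. Their number $N$
is:
\[
\begin{array}{|c|c|c|c|c|c|c|c|}
\hline
G&\Z/2\Z&\DD_2&\DD_3&\DD_5&\DD_6&\Af&\Gamma\\
\hline
N&1&3&3&5&7&15&55\\
\hline
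\end{array}
\]

\noindent C) For involutions $g,h$ of $G$, the number $D_g\cdot D_h$ is
$-4,0,2,1,0$ when $gh$ has order $1,2,3,5,6$ respectively.

\noindent D) If $G$ is $\DD_3$ or $\DD_5$, the sum of the curves $D_g$ is a
fiber of a fibration of $S$ onto an elliptic curve.

\noindent E) If $G=\Af$, the lattice $\Lambda\subset\NS(S)$ spanned by the
$D_g$ has rank $15$, signature $(1,14)$ and discriminant $2^{24}3^6$. Its index
is finite for generic $S$. Infinitely many surfaces of type $\Af$ have Picard
number $25=h^{1,1}$.

\noindent F) If $G=\Gamma$, then $F$ is the Klein cubic. The $55$ smooth curves
$D_g$ span a lattice $\Lambda'$ of rank $25$ and discriminant $2^211^{10}$, and
$\NS(S)=\Lambda'+\Z C$.
\end{thm}

The curves $D_g$ are due to Roulleau. His proof of C) uses a deformation
argument with a computer check, a specialization to the Fermat cubic, and the
ranks of $81$ candidate intersection matrices of size $55$. For F) he also needs
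the discriminant of the lattice so selected, the period lattice of the Klein
cubic \cite{RKlein}, and the classification of the groups generated by
involutions of type I. We know of no later proof; \cite{RQuot} quotes the
result. We use none of these steps and no statement of \cite{R}. Parts C) and D)
follow directly from Theorem~\ref{thm:class}, the lattice in E) is diagonalized
by hand, and F) is deduced from E) by reduction modulo $11$.

Lemma~\ref{lem:form}~b) is in \cite{R30}, where it is derived from a theorem of
Collino; we include a direct proof. The formula of Lemma~\ref{lem:form}~a)
appears in \cite{RKlein,R30} for classes of fibers. The isogeny $A\sim E^5$ for
type $\Af$ is already used in \cite{R}. Hartlieb \cite{H} notes that the Fermat
cubic belongs to this family, and finds by computer the dimensions that occur in
Lemma~\ref{lem:generic}. For more on involutions of type II, see \cite{CMZ}.

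Section 2 describes the intersection form. Paragraphs \ref{sub:curve} and
\ref{sub:lattices} construct the curves and determine their configurations.
Paragraph \ref{sub:complete} proves B). Most of it serves to exclude genus $2$
curves other than the $D_g$, a point for which \cite{R} gives no argument.

\section{Divisor classes on Fano surfaces.}

We rely on the following classical facts.

\begin{thm}[Clemens-Griffiths \cite{CG}; see also \cite{B}]\label{thm:CG}
a) The Abel-Jacobi map $\vartheta$ from $S$ to the intermediate Jacobian
$(A,\theta)$ of $F$ is an Albanese map. We have $\vartheta_*[S]=\theta^3/3!$ and
$\vartheta^*\theta=2C$. The canonical class of $S$ is the Pl\"ucker hyperplane
class and equals $3C$. Moreover $C^2=5$, $b_2(S)=45$ and $h^{1,1}(S)=25$.

\noindent b) (Tangent Bundle Theorem.) The tangent space of $A$ is identified
with $V$ in such a way that $d\vartheta$ maps $T_sS$ isomorphically onto the
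plane underlying $L_s$.
\end{thm}

The identification in b) sends $\lambda\in V^*$ to the residue of
$\lambda\Omega/f^2$ in $H^{2,1}(F)$, where $\Omega$ is the standard twisted
volume form of $\PP(V)$. Hence an element of $SL(V)$ that fixes $f$ induces an
automorphism of $(A,\theta)$ whose differential is that same element
(cf.\ \cite[Lemma 3.2]{H}).

We regard endomorphisms of $A$ as operators on $V$, and $\tr$ denotes their
complex trace. Let $H$ be the Hermitian form of $\theta$. The map
$a\mapsto H(a\,\cdot,\cdot)$ identifies the endomorphisms of $A$ that are
Hermitian for $H$ with $\NS(A)$ \cite[Prop.~5.2.1]{BL}. The identity $1$
corresponds to $\theta$. We write $ab$ for the composition, $a\cdot b$ for the
intersection number of $\vartheta^*a$ and $\vartheta^*b$, and
\[
\langle a,b\rangle=\tr(ab).
\]
This is a Euclidean product on the $25$-dimensional real space of Hermitian
operators. It is integral on $\NS(A)$: the real algebraic integer $\tr(ab)$ is
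half the trace of $ab$ on $H_1(A,\Z)$. For a lattice $M\subset\NS(A)$, let
$\delta(M)$ be its Gram determinant for $\langle\,,\rangle$.

\begin{lem}\label{lem:form}
a) For $a,b\in\NS(A)$, we have $a\cdot b=\tr(a)\tr(b)-\tr(ab)$.

\noindent b) The map $\vartheta^*$ embeds $\NS(A)$ in $\NS(S)$ with index $2$,
and $\NS(S)=\NS(A)+\Z C$.

\noindent c) Let $M\subset\NS(A)$ have rank $r$ and contain a non-zero multiple
of $1$. The intersection form on $M$ has signature $(1,r-1)$ and, up to sign,
discriminant $4\delta(M)$.
\end{lem}

\begin{proof}
a) Diagonalize $a$ in an orthonormal basis, with eigenvalues $a_i$. Since
$\int_A\theta^5/5!=1$, we get
\[
a\cdot a=\int_Aa\wedge a\wedge\theta^3/3!=\sum_{i\neq j}a_ia_j
=\tr(a)^2-\tr(a^2).
\]
The formula follows by polarization.

b) Write $\theta=\sum u_i\wedge v_i$ in a symplectic basis of $H^1(A,\Z)$, and
give $H^2(A,\Z)$ the form $\int\alpha\wedge\beta\wedge\theta^3/3!$. The Gram
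matrix of the five classes $u_i\wedge v_i$ has $0$ on the diagonal and $1$
elsewhere, so its determinant is $4$. The other $40$ monomials are orthogonal to
these and pair off into hyperbolic planes. Thus $\vartheta^*$ is injective, and
its image is an even lattice of rank $45$ and determinant $4$. This image has
index $2$ in the unimodular lattice $H^2(S,\Z)/\mathrm{torsion}$, and it misses
$C$ because $C^2$ is odd. Now take the classes of type $(1,1)$.

c) The space $M\otimes\mathbb R$ is the sum of $\mathbb R1$ and of its traceless
part, and these are orthogonal for both forms. By a), the intersection form is
$4\langle\,,\rangle$ on the first summand and $-\langle\,,\rangle$ on the second.
\end{proof}

\section{Involutions as classes of curves, the Klein cubic.}

\subsection{The curve of an involution and its class.}\label{sub:curve}

Let $g$ be an involution of type II. Write $V=V_+\oplus V_-$, with
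$g(x,y)=(x,-y)$. We have $f\circ g=\pm f$, and the sign is $+$ because the
smooth cubic $F$ cannot contain the plane $\PP(V_+)$. Therefore
\[
f=c(x)+\ell_x(y),
\]
where $c$ is a cubic form and $x\mapsto\ell_x$ is a linear map
$V_+\to\Sym^2V_-^*$. Since $F$ is smooth along the line $L=\PP(V_-)$, the
quadratic forms $\ell_x$ have no common zero on $L$. This leaves two cases:
\begin{enumerate}
\item[(i)] the map $x\mapsto\ell_x$ is an isomorphism;
\item[(ii)] in suitable coordinates, $\ell_x=x_1y_1^2+x_2y_2^2$.
\end{enumerate}
The conic $Q=\{\det\ell_x=0\}\subset\PP(V_+)$ is smooth in case (i) and is a
pair of lines in case (ii). For $x$ on $Q$, the plane $\{(tx,y)\}$ cuts $F$
along $L$ and along the two lines $c(x)t^2+\ell_x(y)=0$. We define $D_g$ as the
reduced curve that parametrizes these lines.

\begin{lem}\label{lem:curve}
The curve $D_g$ is connected, of arithmetic genus $2$ and of Pl\"ucker degree
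$6$. It is smooth in case (i) and is the union of two elliptic curves in case
(ii). The involution $g$ preserves each component, with rational quotient.
\end{lem}

\begin{proof}
In case (i), identify $x$ with $\ell_x$. The points of $Q$ are the
$x=-\lambda^2$ with $\lambda=\lambda_1y_1+\lambda_2y_2\neq0$, and the lines above
$x$ are
\[
\lambda(y)=zt,\qquad\text{where } z^2=c(-\lambda^2).
\]
Suppose that $\lambda$ is a multiple root of the sextic $c(-\lambda^2)$. Then
$dc_x$ vanishes on $\lambda V_-^*$, the space of quadratic forms that are zero on
$\ker\lambda$. So $dc_x$ is the functional $x'\mapsto-\ell_{x'}(y)$ for some
$y\in\ker\lambda$, and $F$ is singular at $(x,y)$, which is absurd. Hence
$z^2=c(-\lambda^2)$ is a smooth curve of genus $2$, on which $g$ acts by
$z\mapsto-z$.

The line attached to $(\lambda,z)$ joins $(0,(\lambda_2,-\lambda_1))$ to a point
$(-\lambda^2,y)$ with $\lambda(y)=z$. Its Pl\"ucker coordinates are $\pm z$ and
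a spanning set of the cubic forms in $\lambda_1,\lambda_2$. This is the
tricanonical embedding, which has degree $6$.

In case (ii), the section $F\cap\{x_i=0\}$, $i=1,2$, is a cone over a plane
cubic, with vertex the coordinate point $p_i$ of $y_i$. This plane cubic is
smooth, since a hyperplane section of a smooth hypersurface has isolated
singularities. The rulings form an elliptic curve $E_i\subset\PP(p_i\wedge V)$
of degree $3$, and $D_g=E_1+E_2$. Both curves contain the point
$[L]=p_1\wedge p_2$, which is the whole intersection of the two linear spaces
$\PP(p_i\wedge V)$. So they meet only there, and transversally. Finally $g$
acts non-trivially on $E_i$ and fixes $[L]$, so $E_i/g$ is rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
By Lemma~\ref{lem:curve}, $K_S\cdot D_g=6$. Hence $\theta\cdot D_g=4$, and
$D_g^2=-4$ by adjunction. Lemma~\ref{lem:form} gives $\theta\cdot g=4$ and
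$g\cdot g=-4$.

The $g$-invariant holomorphic $1$-forms vanish on the components of $D_g$,
because the quotients are rational. Thus $\vartheta(D_g)$ is everywhere tangent
to $V_-$. On $V_-$ the Hermitian form of the class $g$ is $-H$, so
$g\cdot D_g=-\theta\cdot D_g=-4$. It follows that
\[
(D_g-g)\cdot\theta=0,\qquad(D_g-g)\cdot(D_g-g)=-4+8-4=0 .
\]
By the Hodge index theorem, $D_g=g$ in $\NS(S)$. The formula for $D_g\cdot D_h$
is now Lemma~\ref{lem:form}~a).
\end{proof}

\subsection{Fibrations and lattices, the Fano surface of the Klein cubic.}
\label{sub:lattices}

We recall the character of $\Gamma$ on $V$ (see \cite{Adler} or \cite[\S5]{H}).
The last row comes from the formula
$\frac16\bigl(\tr(\gamma)^3+3\tr(\gamma)\tr(\gamma^2)+2\tr(\gamma^3)\bigr)$.
\[
\begin{array}{|c|c|c|c|c|c|c|}
\hline
\text{order}&1&2&3&5&6&11\\
\hline
\text{number of elements}&1&55&110&264&110&120\\
\hline
\text{trace on }V&5&1&-1&0&1&(-1\pm\sqrt{-11})/2\\
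\hline
\text{trace on }\Sym^3V^*&35&3&2&0&0&2\\
\hline
\end{array}
\]
The group $G$ acts faithfully on $A$, hence on $S$, and its involutions have
trace $1$. This is part A) of Theorem~\ref{thm:main}. Part C) is
Theorem~\ref{thm:class} combined with the table. Note that $gh$ never has order
$11$, since $\tr(gh)=\langle g,h\rangle$ is real.

\begin{proof}[Proof of D)]
Let $G=\DD_n$ with $n=3$ or $5$, and let $D=\sum D_g$. The average $e$ of the
$n$ rotations is an orthogonal projection, of trace $1$ by the table. The sum of
the involutions is $nge$, for any one of them $g$. It has trace $n$, so $ge=e$
and the class of $D$ is $ne$.

This class is semi-positive of rank $1$. It is therefore the pull-back of a
class of degree $k\geq1$ on the elliptic curve $E=A/(\ker ne)^0$. In other words,
$D$ is numerically $k$ times a fiber of $S\to E$. By C), $D$ is connected and
$D^2=0$, so $D$ is supported in one fiber $\Phi$.

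Moreover $D$ is reduced. Indeed, a common component of $D_g$ and $D_h$, with
$g\neq h$, would be tangent to a vector reversed by $g$ and $h$. That vector
would be fixed by the rotations, contrary to $ge=e$. Hence $D\leq\Phi$, which
forces $k=1$ and $D=\Phi$. As this fiber is reduced and connected, all the
fibers are connected.
\end{proof}

Let us turn to $G=\Af$.

\begin{lem}\label{lem:A5}
The $15$ involutions of $\Af$ are linearly independent operators, and
$\delta(\Lambda)=2^{22}3^6$.
\end{lem}

\begin{proof}
Divide the involutions $(ab)(cd)$ into five blocks of three, according to their
fixed letter. Call two of them neighbors if they share exactly one
transposition. The product of two distinct involutions has order $2$ within a
block, order $3$ for neighbors, and order $5$ otherwise. The matrix
$(\langle g,h\rangle)$ is thus
\[
4I+B-P,
\]
where $B$ and $P$ are the $0$--$1$ matrices of the relations ``in the same
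block'' and ``neighbors''. Let $J$ denote a square matrix of ones.

An involution has no neighbor in its own block and exactly one in each other
block. So on the $5$-dimensional space of vectors that are constant on blocks,
$B=3I$ and $P=J-I$. There the eigenvalues of $4I+B-P$ are $3,8,8,8,8$.

Two distinct involutions have no common neighbor if they lie in the same block,
and exactly one otherwise. Thus $P^2=4I+J-B$. On the orthogonal complement of
the previous space we get $B=0$ and $P^2=4I$, and $P$ has trace $0$. There the
eigenvalues of $4I+B-P$ are $2$ and $6$, five times each. The determinant is
$3\cdot8^4\cdot2^5\cdot6^5=2^{22}3^6$.
\end{proof}

\begin{proof}[Proof of E)]
By the table, $V$ is the irreducible $5$-dimensional representation of $\Af$.
The sum of the involutions is therefore the scalar $3$.
Lemmas~\ref{lem:form}~c) and \ref{lem:A5} give the rank, signature and
discriminant of $\Lambda$.

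The invariant cubics form a pencil, since $(35+15\cdot3+20\cdot2)/60=2$. The
representation $V$ has a rational form $V_\Q$, so
$H_1(A,\Q)=V_\Q\otimes U$, where $U=\Hom_G(V_\Q,H_1(A,\Q))$ is a Hodge structure
of rank $2$. Thus $A$ is isogenous to $E^5$ for an elliptic curve $E$, whose
period $\tau$ is a holomorphic function on the universal cover of the set of
smooth members of the pencil. The Picard number of $E^5$, which is also that of
$S$, is $25$ if $\tau$ is imaginary quadratic and $15$ otherwise.

Let us check that $\tau$ is not constant. The field $K=\End(E)\otimes\Q$ contains
the traces of all endomorphisms of $A$. For the Klein cubic, the table gives
$K=\Q(\sqrt{-11})$. On the other hand, $V$ is induced from a character of order
$3$ of $\mathbb A_4$. So in a suitable basis, $\Af$ acts by monomial matrices
whose non-zero entries are powers of $\omega=e^{2i\pi/3}$, and the Fermat cubic
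belongs to the pencil. Its automorphism
$\mathrm{diag}(\omega,\omega,\omega,1,1)$ gives $K=\Q(\sqrt{-3})$.

Hence $\tau$ has discrete fibers and open image. The Picard number is therefore
$15$ outside a countable set. Every imaginary quadratic field, being dense in
$\mathbb C$, occurs as $K$, and different fields give non-isomorphic surfaces.
\end{proof}

Let now $F$ be the Klein cubic. We compare $\Lambda'$ with $\NS(A)$ by means of
two opposite divisibilities.

\begin{lem}\label{lem:upper}
The lattice $\Lambda'$ has rank $25$, and $\delta(\Lambda')$ divides $11^{10}$.
\end{lem}

\begin{proof}
A subgroup of order $5$ of $\Gamma$ has normalizer $\DD_5$, so an element of
order $5$ is a product of two involutions in exactly $5$ ways. Given an
involution $g$, there are thus $264\cdot5/55=24$ involutions $h$ with
$\langle g,h\rangle=0$. The other $30$ involutions $h\neq g$ have
$\langle g,h\rangle=\pm1$. Hence $\sum_h\langle g,h\rangle^2=25+30=55$.

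Consider the self-adjoint map $T(a)=\sum_g\langle a,g\rangle g$ on the
$25$-dimensional space of Hermitian operators. The traces of $T$ and $T^2$ are
\[
\sum_g\langle g,g\rangle=25\cdot11\qquad\text{and}\qquad
\sum_{g,h}\langle g,h\rangle^2=25\cdot11^2 .
\]
So $(T-11)^2$ has trace $0$, and $T=11$. (This is the equality case of the Welch
bound \cite{W}.)

It follows that $\Lambda'$ has rank $25$ and contains $11$ times its dual
lattice for $\langle\,,\rangle$. The elementary divisors of its Gram matrix are
therefore $1$ or $11$, and $\delta(\Lambda')=11^{25-r}$, where $r$ is the rank
of this matrix modulo $11$. But $\Gamma$ contains $\Af$, and $\delta(\Lambda)$ is
prime to $11$ by Lemma~\ref{lem:A5}. Hence $r\geq15$.
\end{proof}

\begin{lem}\label{lem:lower}
The integer $\delta(\NS(A))$ is divisible by $11^{10}$.
\end{lem}

\begin{proof}
Let $\zeta=e^{2i\pi/11}$. The form $f_0$ is fixed by
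$\sigma=\mathrm{diag}(\zeta,\zeta^9,\zeta^3,\zeta^4,\zeta^5)$. These exponents
are the non-zero squares modulo $11$, so the Gauss sum
$\pi=\sum_{k=0}^{10}\sigma^{k^2}\in\End(A)$ is the scalar $\sqrt{-11}$.

Let $\Pi=H_1(A,\Z)$. The form $\operatorname{Im}H(\pi u,v)$ on $\Pi$ is integral
and symmetric. Since $\operatorname{Im}H$ is unimodular, its kernel modulo $11$
is $\{u:\pi u\in11\Pi\}=\pi\Pi$. We obtain a non-degenerate symmetric form on
$\Pi/\pi\Pi\simeq\mathbb F_{11}^5$. Each $a\in\NS(A)$ induces a self-adjoint
operator $\bar a$ on this space, and such operators form a space of dimension
$15$. Multiplication by $\pi$ identifies $\Pi/\pi\Pi$ with $\pi\Pi/11\Pi$, so
\[
2\langle a,b\rangle=\tr(ab\,|\,\Pi)\equiv2\tr(\bar a\bar b)\pmod{11}.
\]
The Gram matrix of $\NS(A)$, which has size $25$ by Lemma~\ref{lem:upper}, thus
has rank at most $15$ modulo $11$.
\end{proof}

\begin{proof}[Proof of F)]
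By the table, $(\Sym^3V^*)^\Gamma$ has dimension $1$, so $F$ is the Klein cubic.
In case (ii) of paragraph \ref{sub:curve}, the reflection $y_1\mapsto-y_1$
preserves $F$. Since $\Aut(F)=\Gamma$ has no involution of type I, all the $D_g$
are smooth.

We have $\delta(\Lambda')=[\NS(A):\Lambda']^2\,\delta(\NS(A))$. By
Lemmas~\ref{lem:upper} and \ref{lem:lower}, this forces $\Lambda'=\NS(A)$ and
$\delta(\Lambda')=11^{10}$. Lemma~\ref{lem:form} now shows that $\Lambda'$ has
discriminant $2^211^{10}$ and that $\NS(S)=\Lambda'+\Z C$.
\end{proof}

\subsection{Completeness of the list of genus $2$ curves.}\label{sub:complete}

It remains to prove B). We first show that every curve of small genus comes from
an involution.

\begin{prop}\label{prop:converse}
Let $X$ be an irreducible curve of geometric genus at most $2$ on a Fano surface.
Either $X$ is elliptic and $F$ has an involution of type I, or $X$ is one of the
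smooth curves $D_g$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:CG}~b), the tangent direction to $X$ at a smooth point $s$
is a point $p(s)$ of $L_s$. The coordinates of $p$ are holomorphic $1$-forms on
the normalization of $X$. Hence $p$ is constant, or its image is dense in a line
$L\subset F$.

Suppose that $p$ is the constant $(0:0:0:0:1)$, and write
$f=x_1y^2+q(x)y+c(x)$. The lines of $X$ sweep out a surface inside
$\{x_1=q=0\}$. By the Lefschetz theorem, $F$ contains no surface of degree $1$
or $2$. So $x_1$ divides $q$, and after completing the square we have $q=0$.
Then $y\mapsto-y$ is an involution of type I, and $X$ is the elliptic curve of
rulings of the cone $F\cap\{x_1=0\}$.

In the other case, take $L=\{x=0\}$ and write
\[
f=c(x)+2\,{}^tq(x)\,y+{}^ty\,\ell_x\,y ,
\]
where $q$ is a column of two quadratic forms and $\ell_x$ is a symmetric
$2\times2$ matrix of linear forms. The alternative (i), (ii) for $\ell$ holds as
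before. For general $s\in X$, the lines $L$ and $L_s$ meet at $p(s)=(0,y)$. They
span a plane, given by a point $x\in\PP^2$, which cuts $F$ along
$L+L_s+L_{s'}$. Plane sections are rationally equivalent, so
$\vartheta(s)+\vartheta(s')$ is constant. By differentiating, we find that
$p(s)$ also lies on $L_{s'}$ (a classical remark, cf.\ \cite{B}). The conic
$L_s+L_{s'}$ is thus singular at $p(s)$, that is,
\[
\ell_x\,y=0,\qquad{}^tq(x)\,y=0 .
\]
As $s$ varies, $x$ describes a component of $Q=\{\det\ell_x=0\}$. In case (ii)
the point $p(s)$ would be constant, so $Q$ is a smooth conic. The adjugate
$\adj(\ell_x)$ is a multiple of $y\,{}^ty$, hence $\adj(\ell)\,q$ vanishes on
$Q$. The entries of $\ell^{-1}q=\adj(\ell)\,q/\det\ell$ are therefore linear
forms, and the substitution $y\mapsto y-\ell^{-1}q$ makes $q=0$. Now
$g(x,y)=(x,-y)$ preserves $F$, and $X$ is contained in the smooth connected
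curve $D_g$.
\end{proof}

\begin{lem}\label{lem:generic}
All the involutions of a generic cubic of type $G$ belong to $G$.
\end{lem}

\begin{proof}
We use the standard slice argument at the Klein cubic. Let $W$ be a
$\Gamma$-stable complement of $\mathfrak{gl}(V)f_0\simeq V\otimes V^*$ in
$\Sym^3V^*$, and let $F_w=\{f_0+w=0\}$ for $w\in W$. The map $(b,w)\mapsto bF_w$,
from $PGL(V)\times W$ to the space of cubics, is a local isomorphism at $(1,0)$.
The group $PGL(V)$ acts properly on smooth cubics
\cite[Prop.~4.2, Cor.~2.5]{GIT}. So for small $w$, each $a\in\Aut(F_w)$ is close
to some $\gamma\in\Gamma$. From $\gamma^{-1}aF_w=F_{\gamma^{-1}w}$ we then get
$a=\gamma$ and $\gamma w=w$.

By the table, the traces on $W$ are $10,2,1,0,-1,-1$. For the seven groups, in
the order of B), this gives
\[
\dim W^G=6,\ 4,\ 3,\ 2,\ 2,\ 1,\ 0 .
\]
If $h\in\Gamma\setminus G$ is an involution, the group $G'$ generated by $G$ and
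$h$ is a larger group of the same list. Since $\DD_5\not\subset\DD_6$, we have
$W^{G'}\neq W^G$. For small $w\in W^G$ outside these finitely many subspaces,
$F_w$ has no involution outside $G$.

The translates of these cubics by the centralizer of $G$ in $GL(V)$ cover a
non-empty Euclidean open set of cubics of type $G$, because
$(\Sym^3V^*)^G=\mathfrak{gl}(V)^Gf_0\oplus W^G$. The cubics that have an
involution outside $G$ form a constructible set which avoids this open set. They
therefore lie in a proper subvariety.
\end{proof}

\begin{proof}[Proof of B)]
Let $S$ be generic of type $G$. By Lemma~\ref{lem:generic} it has no involution
of type I, so case (ii) does not occur and the $D_g$ are smooth. By
Proposition~\ref{prop:converse} and Lemma~\ref{lem:generic}, the $D_g$ with
$g\in G$ are the only irreducible curves of geometric genus at most $2$ on $S$.
Hence they are also the only reduced connected curves of arithmetic genus $2$.
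They have distinct classes, so $N$ is the number of involutions of $G$. This
completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
Two side statements of the arXiv version of \cite{R} should be amended; its main
theorem is not affected.

\noindent A) Theorem 11 F) and Lemma 19 there assert that the $D_g$ are smooth
on every surface of type $\Af$. On the Fermat cubic, an involution of $\Af$ is
conjugate to the permutation $(12)(34)$ of the coordinates, which is in case
(ii). So the word ``generic'' is needed.

\noindent B) Remark 10 C) there allows for smooth genus $2$ curves that come from
no involution. By Proposition~\ref{prop:converse}, there are none.
\end{rem}

\end{document}
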